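\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Logarithmic decay of the multidimensional wave equation coupled with arbitrary passive boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that an open absorbing piece of boundary forces waves to decay logarithmically, whatever passive condition holds on the rest of the boundary. There the admittance may be any positive-real function, with merely measurable dependence on the point, and it may be infinite on an arbitrary measurable set. The time-averaged pressure decays like $(\log t)^{-\kappa}$, with a constant that does not depend on this part of the wall. The exponent is $\kappa=1$ on $C^{1,\mathrm{Dini}}$ domains, $\kappa=\alpha/\pi$ on polygons with smallest angle $\alpha$, and some $\kappa>0$ on every Lipschitz domain. The first two values are optimal. When the boundary is split into Dirichlet, Neumann, and delayed or diffusive impedance parts, the same rate holds for pressure and velocity without averaging. The upper bounds come from an estimate for the Helmholtz equation that uses no boundary condition. The lower bounds come from realizing prescribed Helmholtz solutions as modes of a wall of resonators.
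\end{abstract}

\section{Introduction}

The subject of this paper is the rate at which sound dies out in a cavity whose wall absorbs on a small patch and is otherwise only known to be passive.

Monteghetti, Haine and Matignon \cite{MHM} studied the asymptotic stability of the wave equation on a Lipschitz domain when one impedance boundary condition (IBC) is applied on the whole boundary. Their kernels combine delays with diffusive terms such as fractional integrals and derivatives. Among the questions they leave open are the rate of decay and the case of discontinuous IBCs, typically a boundary split into Dirichlet, Neumann and impedance parts. For an impedance with memory on the whole boundary, rates are obtained in \cite{Stahn,RSS}.

When only a patch absorbs, exponential decay requires geometric control \cite{BLR}. Without it, Lebeau and Robbiano \cite{LR} proved logarithmic decay for a smooth domain with a smooth memoryless damping, and Burq \cite{Burq} obtained the optimal rate $1/\log t$. The proof rests on Carleman estimates at the boundary, which have to be established again whenever the boundary condition changes. Cornilleau and Robbiano \cite{CR} did so for a Dirichlet--Neumann junction along a smooth interface, and Buffe \cite{Buffe} for the Ventcel condition. See also Fu \cite{Fu} for mixed conditions. We know of no such result for rough junctions or for general positive-real walls.

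A separate literature deals with the elliptic Cauchy problem. There, smallness is propagated up to a boundary layer, and the layer is handled by an a priori bound \cite{ARRV}. At a fixed frequency this gives logarithmic stability with any exponent less than $1$ on smooth \cite{Phung} and $C^{1,1}$ \cite{Bourgeois} domains, and with a smaller exponent on Lipschitz domains \cite{BD}. Our starting point is taken from these works. We reach the exponent $1$, uniformly in the frequency, and at that point the boundary condition drops out of the stabilization problem.

Our objective is to determine the decay rate that is guaranteed for \emph{all} passive walls. On $C^{1,\mathrm{Dini}}$ domains it turns out to be the Lebeau--Robbiano rate. On polygons it is slower, and its exponent is given by the smallest angle. In particular we answer the question of \cite{MHM} on discontinuous IBCs with an explicit rate and with no compatibility condition at the junctions, provided that the absorbing part contains an open set. The conjecture of \cite{MHM} on kernels with no quantitative absorption is not addressed.

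Section~\ref{sec:model} sets up the model and states the results. Section~\ref{sec:free} proves the estimate without boundary condition, from which Section~\ref{sec:decay} derives the decay rates. Section~\ref{sec:opt} constructs the walls that show their optimality.

\subsection*{Notation}

We write $\Gamma=\partial\Omega$, $\nn$ for the outward normal, and $\Omega_r$ for the set of points of $\Omega$ at distance less than $r$ from $\Gamma$. The norm of $L^2(S)$ is $\|\cdot\|_S$. The subscript is omitted for $S=\Omega$ and for the norm of $\HH=L^2(\Omega)^d\times L^2(\Omega)$. Scalar products are antilinear in the second argument. The Laplace variable is $s=\sigma+i\omega$, and a hat denotes the Laplace transform. The positive constants $c$ and $C$ may change from line to line.

\section{Model, strategy, and main results}\label{sec:model}

\begin{assumption}\label{ass}
The set $\Omega\subset\R^d$, $d\ge2$, is a bounded connected Lipschitz open set, and $\Gamma_0\subset\Gamma$ is nonempty and relatively open. The exponent $\kappa\in(0,1]$ is one of the following:
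\begin{enumerate}
\item[\textup{(a)}] $\kappa=1$, if $\Gamma$ is $C^{1,\mathrm{Dini}}$;
\item[\textup{(b)}] any $\kappa<1$, if $\Gamma$ is $C^1$;
\item[\textup{(c)}] $\kappa=\alpha/\pi$, if $d=2$ and $\Omega$ is a simply connected polygon with smallest interior angle $\alpha$;
\item[\textup{(d)}] in general, a small number depending on $\Omega$ and $\Gamma_0$, fixed in Section~\ref{sub:proof}.
\end{enumerate}
\end{assumption}

The velocity $\uu$ and the pressure $p$ vanish for $t<0$ and solve
\begin{equation}\label{wave}
\partial_t\uu+\nabla p=\bg,\qquad \partial_tp+\dv\uu=f\quad\text{in }\Omega,
\end{equation}
with the admittance condition $\hat\uu\cdot\nn=y(x,s)\hat p$ on $\Gamma$. The source $F=(\bg,f)$ acts during $0<t<1$ and belongs to
\[
\mathcal S=\Big\{F\in H^1_0(0,1;\HH):\ \int_0^1F\dd t=0\Big\},\qquad \|F\|_{\mathcal S}=\|F\|_{H^1(0,1;\HH)}.
\]
The zero mean prevents the source from leaving behind a static pressure or a steady flow.

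\subsection{Passive walls}

A function is \emph{positive-real} if it is holomorphic with nonnegative real part on $\Re s>0$, and real on $(0,\infty)$. For $\mu\ge2$ let
\[
R_\mu=\{s:\ 0<\sigma\le1/\mu,\ \ 1/\mu\le|\omega|\le\mu\}.
\]

\begin{defn}[Wall]
A \emph{wall} is a function $y(x,s)$, measurable in $x\in\Gamma$, such that for a.e.\ $x$ the function $y(x,\cdot)$ is positive-real or identically $\infty$. It is \emph{absorbing} if, for some $C_0$, for a.e.\ $x\in\Gamma_0$ and all $\mu\ge2$, $s\in R_\mu$, it is finite and
\begin{equation}\label{abs}
1+|y|^2\le e^{C_0\mu}\,\Re y .
\end{equation}
It is \emph{regular} if, for a.e.\ $x\in\Gamma$ at which it is finite and all $\mu\ge2$, $s\in R_\mu$,
\begin{equation}\label{reg}
|y|+|\partial_sy|\le e^{C_0\mu},\qquad \sgn(\omega)\,\Im y\le C_0+e^{C_0\mu}\,\Re y .
\end{equation}
\end{defn}

The value $y=\infty$ is the Dirichlet condition and $y=0$ is the Neumann condition. An absorbing wall is subject to no restriction outside $\Gamma_0$.

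\begin{example}[Delayed and diffusive impedances]\label{ex}
The impedances of \cite{MHM} have the form
\[
\hat z(s)=z_0+z_1s+z_2e^{-\ell s}+\int_0^\infty\frac{\dd m_1(\xi)}{s+\xi}+\int_0^\infty\frac{s\dd m_2(\xi)}{s+\xi},
\]
where $z_0\ge|z_2|$, $z_1\ge0$, $\ell>0$, and $m_1,m_2$ are positive measures that integrate $(1+\xi)^{-1}$. Suppose that $z_0>|z_2|$, or that one of the measures charges $(0,\infty)$. On $R_\mu$ we then have $\Re\hat z\ge c\mu^{-2}$ and $|\hat z|+|\hat z'|\le C\mu^3$, so that $y=1/\hat z$ satisfies \eqref{abs} and \eqref{reg}. Hence any measurable splitting of $\Gamma$ into a Dirichlet part, a Neumann part and finitely many such impedance parts is regular. It is absorbing if the impedance parts cover $\Gamma_0$.
\end{example}

\subsection{A well-posedness result}

Let $V$ be the Hilbert space of those $p\in H^1(\Omega)$ for which $\int_\Gamma y(x,1)|p|^2<\infty$, with the convention $\infty\cdot0=0$. Given $\Re s>0$ and $\Phi=(\bg,f)\in\HH$, the stationary problem is to find $p\in V$ such that, for all $\psi\in V$,
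\begin{equation}\label{weak}
a_s(p,\psi):=(\nabla p,\nabla\psi)+s^2(p,\psi)+s\int_\Gamma y\,p\bar\psi=(\bg,\nabla\psi)+s(f,\psi).
\end{equation}
We then set $\uu=(\bg-\nabla p)/s$ and $G(s)\Phi=(\uu,p)$. The solution of \eqref{wave} is by definition the causal function $X=(\uu,p)$ with $\hat X=G(s)\hat F$.

\begin{prop}\label{prop:wp}
For every wall, \eqref{weak} has a unique solution, holomorphic in $s$, and
\begin{equation}\label{energy}
\sigma\|G(s)\Phi\|^2+\int_\Gamma\Re y\,|p|^2=\Re(\Phi,G(s)\Phi),\qquad\sigma\|G(s)\Phi\|\le\|\Phi\|.
\end{equation}
For $F\in\mathcal S$, the solution of \eqref{wave} satisfies, with an absolute constant and for a.e.\ $t$,
\begin{equation}\label{apriori}
\|X(t)\|+\|\partial_tX(t)\|+\Big\|\int_0^tX\Big\|+\|\nabla p(t)\|\le C\|F\|_{\mathcal S}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{harnack}, $a_s$ is a holomorphic family of bounded forms on $V$ and $\bar s\,a_s$ is coercive, so the Lax--Milgram lemma applies. Taking $\psi=p$ gives
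\begin{equation}\label{balance}
s\|p\|^2+\bar s\|\uu\|^2+\int_\Gamma y|p|^2=(f,p)+(\uu,\bg).
\end{equation}
Its real part yields \eqref{energy}.

By \eqref{energy} and Appendix~\ref{app:pr}, $(G(s)\Phi,\Phi)$ is the Laplace transform of a continuous function bounded by $\|\Phi\|^2$. By polarization, $G$ is the Laplace transform of a weakly continuous family of operators $\mathcal K(t)$ of norm at most $2$. Thus $X=\mathcal K\star F$. The source, its derivative and its primitive are all supported in $[0,1]$, which bounds the first three terms of \eqref{apriori}. The last one is bounded because $\nabla p=\bg-\partial_t\uu$.
\end{proof}

\subsection{Main results}

A lossless wall can store energy and return it much later. For general walls we therefore measure the pressure by the time average
\[
\mathcal P_F(T)=\frac1T\int_0^\infty e^{-2t/T}\|p(t)\|^2\dd t,
\]
which dominates $e^{-2}T^{-1}\int_0^T\|p\|^2\dd t$.

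\begin{thm}[Arbitrary walls]\label{thm:all}
For every absorbing wall, every $F\in\mathcal S$ and every $T\ge2$,
\[
\mathcal P_F(T)^{1/2}\le\frac{C}{(\log T)^{\kappa}}\,\|F\|_{\mathcal S}.
\]
The constant depends only on $\Omega$, $\Gamma_0$, $\kappa$ and $C_0$.
\end{thm}

\begin{thm}[Regular walls]\label{thm:reg}
If the wall is absorbing and regular, then for $F\in\mathcal S$ and $t\ge2$,
\[
\|\uu(t)\|+\|p(t)\|\le\frac{C}{(\log t)^{\kappa}}\,\|F\|_{\mathcal S},
\]
with the same dependence of the constant.
\end{thm}

\begin{rem}[Initial data]
Let the wall be memoryless, with generator $\mathcal A$, and let $\chi$ rise smoothly from $0$ to $1$ inside $(0,1)$. The function $\partial_t(\chi e^{t\mathcal A}Y)$ solves \eqref{wave} with a source in $\mathcal S$. So Theorem~\ref{thm:reg} takes the familiar form $\|e^{t\mathcal A}\mathcal AY\|\le C(\log t)^{-\kappa}\|Y\|_{D(\mathcal A^2)}$.
\end{rem}

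For $0<\alpha\le\pi$, let $\mathcal W_\alpha$ be the open wedge $\{x\in\R^d:|\arg(x_1+ix_2)|<\alpha/2\}$.

\begin{thm}[Optimality]\label{thm:opt}
Suppose that $\Omega\cup\overline{\Gamma_0}\subset\mathcal W_\alpha$ and $0\in\Gamma$. If $\alpha<\pi$, suppose also that $\Omega$ coincides with $\mathcal W_\alpha$ near $0$. Then there is a wall with $y=1$ on $\Gamma_0$, and there are times $T_n\to\infty$ and nonzero sources $F_n\in\mathcal S$, such that
\[
\mathcal P_{F_n}(T_n)^{1/2}\ge\frac{c}{(\log T_n)^{\alpha/\pi}}\,\|F_n\|_{\mathcal S}.
\]
\end{thm}

Thus Theorem~\ref{thm:all} is sharp in case (a) whenever $\overline{\Gamma_0}$ misses a supporting hyperplane of $\Omega$. It is sharp in case (c) for every convex polygon such that $\overline{\Gamma_0}$ misses the two sides of a smallest angle. In a rectangle with a patch inside one side, for instance, the guaranteed rate is exactly $(\log T)^{-1/2}$. Narrow wedges show that no single exponent works for all Lipschitz domains.

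\subsection{Strategy}

The upper bounds follow from the next estimate, in which the wall does not appear.

\begin{thm}\label{thm:free}
There is a constant $C$ with the following property. Let $\mu\ge1$ and let $\omega$ be real with $|\omega|\le\mu$. Let $p\in H^1(\Omega)$ and $\uu\in L^2(\Omega)^d$, with $\dv\uu\in L^2(\Omega)$ and $\uu\cdot\nn|_{\Gamma_0}\in L^2(\Gamma_0)$. Then
\begin{equation}\label{free}
\|p\|\le\frac C\mu\|\nabla p\|+e^{C\mu^{1/\kappa}}\delta,
\end{equation}
where $\delta=\|i\omega\uu+\nabla p\|+\|i\omega p+\dv\uu\|+\|p\|_{\Gamma_0}+\|\uu\cdot\nn\|_{\Gamma_0}$.
\end{thm}

The idea is that a function with $\|\nabla p\|\ll\mu\|p\|$ has only a small fraction of its mass within distance $1/\mu$ of the boundary. We cut this layer off and use an interior Carleman estimate whose weight is bounded on the layer. A standard weight would lose a factor $\mu$, which is exactly the gain provided by the layer. The loss is removed by making the weight strongly convex at the scale $1/\mu$.

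\section{An estimate without boundary condition}\label{sec:free}

\subsection{A Carleman estimate up to a boundary layer}

Let $D\subset\R^d$ be bounded and open, and let $B\Subset D$ be a ball. Let $\theta$ be a positive, bounded, nondecreasing and concave function on $(0,\infty)$. Suppose that $\rho\in C^\infty(D)$ takes values in $(0,1]$, tends to $0$ at $\partial D$, and satisfies
\begin{equation}\label{rho}
|\nabla^k\rho|\le C_1\rho^{1-k}\ \ (1\le k\le4),\qquad|\nabla^2\rho|\le C_1\frac{\theta(\rho)}\rho,\qquad|\nabla\rho|\ge\frac1{C_1}\ \text{ on }D\setminus B.
\end{equation}

\begin{lem}\label{lem:carl}
Given $a\in(0,1]$, there is a constant $C$ with the following property. Let $\tau\ge1$, and let $U$ (real-valued) and $v$ be smooth functions on $D$ such that, on $\{\tau\rho\ge1\}$,
\[
|U|\le C_1\tau^2,\qquad|\nabla U|\le C_1\frac{\tau^2(\tau\rho)^{-a}}\rho,\qquad|\Delta v+Uv|\le C_1\Big(\frac{|\nabla v|}\rho+\frac{|v|}{\rho^2}\Big).
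\]
Then
\[
\|v\|_D\le C\|v\|_{\{\tau\rho\le C\}}+e^{C\Lambda}\|v\|_B,\qquad\Lambda=\tau\exp\Big(C\int_{1/\tau}^1\frac{\theta(r)}r\dd r\Big).
\]
\end{lem}

\begin{proof}
We use a large parameter $\lambda$, and then a large $K\ge2$ depending on $\lambda$. Until they are fixed, $c$ and $C$ depend on neither. We may assume $\tau>3K$, since otherwise the claim is trivial.

(a) \emph{The weight.} Replace $\theta(r)$ by a smooth average of $\theta(rt)$ over $t\in(1,2)$. This changes $\theta$ by a factor between $1$ and $2$. The function $\epsilon(r)=\theta(r)+(\tau r)^{-a}$ then satisfies $r|\epsilon'|+r^2|\epsilon''|\le C\epsilon$, and it is bounded for $\tau r\ge1$. Define $h$ by
\[
h'(r)=\tau\exp\Big(\lambda\int_{1/\tau}^r\frac{\epsilon(t)}t\dd t\Big),\qquad h(K/\tau)=0,
\]
so that $h''=\lambda\epsilon h'/r$. Put $\varphi=h(\rho)$; from now on $h'$, $h''$ and $\epsilon$ are evaluated at $\rho$. On $\{\tau\rho\ge K\}$ we have $\rho h'\ge K$ and $\epsilon\rho h'\ge1$. Together with \eqref{rho} this gives
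\begin{equation}\label{w1}
\rho^{-2}\le\frac{h''}\lambda,\qquad h'|\nabla^2\rho|\le\frac C\lambda h'',\qquad|\nabla U\cdot\nabla\varphi|\le\frac C\lambda h''h'^2.
\end{equation}
Moreover $h''\le C_\lambda h'/\rho$, $|\Delta(h'')|\le C_\lambda h''/\rho^2$ and $|\Delta^2\varphi|\le C_\lambda h'/\rho^3$. For $K$ large in terms of $\lambda$ it follows that
\begin{equation}\label{w2}
h''\le h'^2,\qquad|\Delta(h'')|\le h''h'^2,\qquad|\Delta^2\varphi|\le\frac1\lambda h''h'^2.
\end{equation}

(b) \emph{The commutator.} Write $L=e^\varphi(-\Delta-U)e^{-\varphi}=L_++L_-$, where
\[
L_+=-\Delta-U-|\nabla\varphi|^2,\qquad L_-=2\nabla\varphi\cdot\nabla+\Delta\varphi.
\]
For $w$ smooth with compact support in $\{\tau\rho\ge K\}$, let
\[
N_0=\int h''h'^2|w|^2,\qquad N=N_0+\int h''|\nabla w|^2.
\]
Integration by parts gives
\[
\Re\int L_+w\,h''\bar w=\int h''|\nabla w|^2-\int\Big(\tfrac12\Delta(h'')+h''(U+|\nabla\varphi|^2)\Big)|w|^2.
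\]
By \eqref{w2} and $|U|\le Ch'^2$, we obtain
\begin{equation}\label{grad}
N\le\|L_+w\|_D^2+CN_0.
\end{equation}
Another integration by parts gives the usual identity
\[
2\Re\int L_+w\,\overline{L_-w}=4\int\nabla^2\varphi(\nabla w,\nabla\bar w)+\int\Big(4\nabla^2\varphi(\nabla\varphi,\nabla\varphi)+2\nabla U\cdot\nabla\varphi-\Delta^2\varphi\Big)|w|^2.
\]
Here $\nabla^2\varphi=h''\nabla\rho\otimes\nabla\rho+h'\nabla^2\rho$. By \eqref{w1} and \eqref{w2}, the right side is at least $4\int h''h'^2|\nabla\rho|^4|w|^2-C\lambda^{-1}N$. We add $\|L_+w\|_D^2$ and use \eqref{grad} and the lower bound on $|\nabla\rho|$. For large $\lambda$ the result is
\begin{equation}\label{carl}
N\le C\|Lw\|_D^2+C\int_Bh''h'^2|w|^2.
\end{equation}

(c) \emph{The cutoff.} Take $w=e^\varphi\chi(\tau\rho/K)v$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The differential inequality for $v$ gives
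\[
|Lw|\le C\rho^{-1}(|\nabla w|+h'|w|)+E.
\]
The term $E$ is supported in $\{K\le\tau\rho\le2K\}$, where $\varphi$ is bounded independently of $\tau$, and it satisfies $E\le C_{\lambda,K}(\tau|\nabla v|+\tau^2|v|)$. By \eqref{w1}, the other term contributes at most $C\lambda^{-1}N$ to \eqref{carl}. We now fix $\lambda$ so that it is absorbed, and then fix $K$.

Caccioppoli's inequality at the scale $1/\tau$ yields $\|E\|_D^2\le C\tau^4\|v\|^2_{\{\tau\rho\le3K\}}$. On $\{\tau\rho\ge2K\}$, \eqref{w1} and $h'\ge\tau$ give
\[
h''h'^2e^{2\varphi}\ge\tau^4(\tau\rho)^{-2}e^{2(\tau\rho-K)}\ge c\tau^4.
\]
Finally $h'\le C\Lambda$ everywhere, so that $h''h'^2e^{2\varphi}\le e^{C\Lambda}$. Dividing \eqref{carl} by $\tau^4$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}\label{sub:proof}

We first enlarge $\Omega$ across the patch, to a domain $\widetilde\Omega$ with $\Gamma\cap\widetilde\Omega\subset\Gamma_0$. In cases (a), (b) and (d), we displace the boundary graph by a small smooth bump in a chart inside $\Gamma_0$. In case (c), we attach to a segment of $\Gamma_0$ a triangle so flat that no angle smaller than $\alpha$ is created. Then $\widetilde\Omega$ belongs to the same class as $\Omega$. Fix a ball $B\Subset\widetilde\Omega\setminus\overline\Omega$.

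\begin{lem}\label{lem:hom}
If $v\in L^2(\widetilde\Omega)$ solves $\Delta v+\omega^2v=0$, with $|\omega|\le\mu$ and $\mu\ge1$, then
\[
\|v\|_{\widetilde\Omega}\le C\|v\|_{\widetilde\Omega_{C/\mu}}+e^{C\mu^{1/\kappa}}\|v\|_B.
\]
\end{lem}

\begin{proof}
In cases (a), (b) and (d), let $\theta$ be a concave modulus of continuity for the gradients of the boundary graphs; in case (d) it is a constant. Appendix~\ref{app:rho} provides a function $\rho$ on $\widetilde\Omega$ that satisfies \eqref{rho} and is comparable to the distance to the boundary. Apply Lemma~\ref{lem:carl} with $U=\omega^2$, $\tau=\mu$ and $a=1$. In case (a), $\int_0^1\theta(r)\dd r/r$ is finite and $\Lambda\le C\mu$. In case (b), $\theta(0^+)=0$ and $\Lambda\le C_\kappa\mu^{1/\kappa}$ for every $\kappa<1$. In case (d), $\Lambda$ is a power of $\mu$, which defines $\kappa$.

In case (c), let $\Psi$ map the unit disc $D$ conformally onto $\widetilde\Omega$, with $\Psi(0)\in B$, and let $\rho(\zeta)=1-|\zeta|^2$. Then \eqref{rho} holds with $\theta(r)=\min(r,1)$ and a small disc about $0$ that $\Psi$ maps into $B$. The Schwarz--Christoffel formula and Koebe's theorems \cite{Pom} give, with $b=\log|\Psi'|$,
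\[
|\Psi'|\le C\rho^{\kappa-1},\qquad|\nabla b|\le C/\rho,\qquad\operatorname{dist}(\Psi(\zeta),\partial\widetilde\Omega)\le C\rho^\kappa.
\]
The map $v\mapsto v_1=|\Psi'|\,v\circ\Psi$ preserves $L^2$ norms on corresponding sets. Since $b$ is harmonic,
\[
\Delta v_1+Uv_1=2\nabla b\cdot\nabla v_1-|\nabla b|^2v_1,\qquad U=\omega^2|\Psi'|^2.
\]
With $\tau=\mu^{1/\kappa}$ we have $|U|+\rho|\nabla U|\le C\tau^2(\tau\rho)^{2\kappa-2}$. So Lemma~\ref{lem:carl} applies with $a=\min(1,2-2\kappa)$, and $\Lambda\le C\tau$. The layer $\{\tau\rho\le C\}$ is mapped into $\widetilde\Omega_{C/\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Extend $p$ and $\uu$ by zero. In $\widetilde\Omega$, the extensions satisfy $i\omega\uu+\nabla p=H_1$ and $i\omega p+\dv\uu=H_2$. Each $H_j$ is the sum of an $L^2$ function on $\Omega$ and an $L^2$ density on $\Gamma_0$, with norms at most $\delta$. Hence
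\[
(-\Delta-\omega^2)p=H:=i\omega H_2-\dv H_1\quad\text{in }\widetilde\Omega,\qquad\|H\|_{H^{-2}(\R^d)}\le C\mu\delta.
\]

We remove this source by H\"ahner's periodic method \cite{Hahner}. In a large cube $(-\ell,\ell)^d$, expand $e^{-x_1}H$ in the exponentials $e^{i\xi\cdot x}$, $\xi\in\frac\pi\ell(\mathbb Z^d+\frac12e_1)$. On this lattice, the symbol $|\xi|^2-2i\xi_1-1-\omega^2$ of $e^{-x_1}(-\Delta-\omega^2)e^{x_1}$ has modulus at least $c\mu^{-2}(1+|\xi|^2)$. Dividing by it gives a solution of $(-\Delta-\omega^2)p_1=H$ with $\|p_1\|_{\widetilde\Omega}\le C\mu^3\delta$.

Apply Lemma~\ref{lem:hom} to $v=p-p_1$. Since $p=0$ on $B$ and $\Omega\cap\widetilde\Omega_r\subset\Omega_r$, we get
\[
\|p\|^2\le C\|p\|^2_{\Omega_{C/\mu}}+e^{C\mu^{1/\kappa}}\delta^2\le\frac C\mu\|p\|\,\|p\|_{H^1}+e^{C\mu^{1/\kappa}}\delta^2,
\]
where the last step is \eqref{layer} for $|p|^2$. Young's inequality gives \eqref{free} for all $\mu$ larger than some $\mu_0$. Smaller values are covered by the case $\mu=\mu_0$, after increasing $C$.
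\end{proof}

\section{Decay rates}\label{sec:decay}

Let the wall be absorbing, let $s\in R_\mu$, and let $X=(\uu,p)=G(s)\Phi$. By \eqref{abs} and \eqref{harnack}, $y(\cdot,1)$ is bounded on $\Gamma_0$. So \eqref{weak} may be tested with any smooth function supported in $\Omega\cup\Gamma_0$. This gives $sp+\dv\uu=f$ in $\Omega$ and $\uu\cdot\nn=yp$ on $\Gamma_0$.

By \eqref{energy}, the two interior terms of $\delta$ are at most $2\|\Phi\|$ each. By \eqref{abs} and \eqref{energy},
\[
\|p\|^2_{\Gamma_0}+\|\uu\cdot\nn\|^2_{\Gamma_0}\le e^{C_0\mu}\,\Re(\Phi,X).
\]
Theorem~\ref{thm:free} therefore yields, for every $\nu\ge\mu$,
\begin{equation}\label{key}
\|p\|^2\le\frac C{\nu^2}\|\nabla p\|^2+e^{C\nu^{1/\kappa}}\big(\|\Phi\|^2+\Re(\Phi,X)\big).
\end{equation}

\subsection{Arbitrary walls}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\|F\|_{\mathcal S}=1$. By \eqref{apriori} we may assume that $T$ is large. With $\sigma=1/T$, Plancherel's theorem gives $2\pi\mathcal P_F(T)=\sigma\int\|\hat p\|^2\dd\omega$. Combined with \eqref{apriori}, it also gives
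\[
\sigma\int\Big((|s|^2+|s|^{-2})\|\hat p\|^2+\|\nabla\hat p\|^2\Big)\dd\omega\le C
\]
and
\[
\int\Re(\hat F,\hat X)\dd\omega=2\pi\Re\int_0^1e^{-2\sigma t}(F,X)\dd t\le C.
\]
The integrand $\Re(\hat F,\hat X)$ is nonnegative by \eqref{energy}.

Let $2\le\mu\le T$. By the first bound, the frequencies $|\omega|>\mu$ and $|\omega|<1/\mu$ contribute at most $C\mu^{-2}$ to $\mathcal P_F(T)$. On the others we integrate \eqref{key} with $\nu=\mu$. Hence
\[
\mathcal P_F(T)\le C\mu^{-2}+T^{-1}e^{C\mu^{1/\kappa}}.
\]
It remains to choose $\mu$ so that the exponential equals $T^{1/2}$.
\end{proof}

\subsection{Regular walls}

\begin{prop}\label{prop:res}
For an absorbing regular wall, $\|G(s)\|+\|\partial_sG(s)\|\le e^{C\mu^{1/\kappa}}$ on $R_\mu$.
\end{prop}

\begin{proof}
Let $X=(\uu,p)=G(s)\Phi$. The imaginary part of \eqref{balance}, together with \eqref{reg} and \eqref{energy}, gives
\[
|\omega|\,\|\uu\|^2\le|\omega|\,\|p\|^2+C_0\|p\|_\Gamma^2+e^{C\mu}\|\Phi\|\,\|X\|.
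\]
We multiply by $|\omega|$, and use $\|p\|^2_\Gamma\le C\|p\|\,\|p\|_{H^1}$ and $\|\nabla p\|\le|\omega|\,\|\uu\|+2\|\Phi\|$. By Young's inequality,
\[
\|\nabla p\|^2+\omega^2\|\uu\|^2\le C\mu^2\|p\|^2+e^{C\mu}\big(\|\Phi\|^2+\|\Phi\|\,\|X\|\big).
\]
Insert this in \eqref{key}, with $\nu$ a large fixed multiple of $\mu$. The term $\|p\|^2$ is absorbed. Since $|\omega|\ge1/\mu$, we obtain
\[
\|\uu\|+\|p\|_{H^1}\le e^{C\mu^{1/\kappa}}\|\Phi\|.
\]

Next, $\partial_sp$ solves $a_s(\partial_sp,\psi)=(f,\psi)-(\partial_sa_s)(p,\psi)$. By \eqref{reg}, the right side is at most $e^{C\mu^{1/\kappa}}\|\Phi\|\,\|\psi\|_{H^1}$. By the Riesz theorem it can be written as $(\bg_1,\nabla\psi)+s(f_1,\psi)$, with $\|(\bg_1,f_1)\|\le e^{C\mu^{1/\kappa}}\|\Phi\|$. The previous estimate then bounds $\|\partial_sp\|_{H^1}$, and hence $\|\partial_s\uu\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
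We use the frequency splitting of Chill and Seifert \cite{CS}. Let $\|F\|_{\mathcal S}=1$ and $\mu\ge2$. Take $k\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and put $m(\omega)=k(\omega/\mu)-k(\mu\omega/2)$. This function is supported in $1/\mu\le|\omega|\le\mu$.

Write $D_t=-i\partial_t$. By \eqref{apriori}, the derivative and the primitive of $X$ are bounded. Therefore $X-k(D_t/\mu)X$ and $k(\mu D_t/2)X$ are bounded by $C/\mu$, uniformly in time. The remaining part is
\[
m(D_t)X(t)=\lim_{\sigma\to0}\frac1{2\pi}\int e^{i\omega t}m(\omega)\,G(s)\hat F(s)\dd\omega.
\]
One integration by parts and Proposition~\ref{prop:res} bound it by $t^{-1}e^{C\mu^{1/\kappa}}$. For large $t$, choose $\mu$ so that the exponential equals $t^{1/2}$. Bounded times are covered by \eqref{apriori}.
\end{proof}

\subsection{Nonlinear and nonlocal walls}

Linearity and locality of the wall were used only to obtain a priori bounds. The next statement assumes these bounds and nothing else.

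\begin{thm}\label{thm:nl}
Let $X=(\uu,p)$ solve \eqref{wave} for $t>0$ with $F=0$, with arbitrary initial data and no boundary condition. Suppose that
\[
\|X(t)\|+\|\partial_tX(t)\|\le M\ \text{ for a.e. }t,\qquad\int_0^\infty\big(\|p\|^2_{\Gamma_0}+\|\uu\cdot\nn\|^2_{\Gamma_0}\big)\dd t\le M^2.
\]
Then $T^{-1}\int_0^T\|p\|^2\dd t\le CM^2(\log T)^{-2\kappa}$ for all $T\ge2$.
\end{thm}

\begin{proof}
We may assume that $T$ is large. Take $\chi\in C_c^\infty(0,T)$ with $0\le\chi\le1$, $|\chi'|\le2$, and $\chi=1$ on $[1,T-1]$. Then $\chi X$ solves \eqref{wave} with the source $\chi'X$, whose $L^2$ norm is at most $CM$. Apply \eqref{free} to the Fourier transform of $\chi X$ for $|\omega|\le\mu$, and use the bound on $\partial_tp$ for $|\omega|>\mu$. Since $\nabla p=-\partial_t\uu$, Plancherel's theorem gives
\[
\int_0^T\|p\|^2\dd t\le CM^2\big(T\mu^{-2}+e^{C\mu^{1/\kappa}}\big).
\]
We conclude as before.
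\end{proof}

The first hypothesis holds whenever the fluid and the wall together generate a contraction semigroup, linear or not, that fixes the origin, and the initial state lies in the domain of the generator. The second is the energy balance when, for instance, $p=\uu\cdot\nn$ on $\Gamma_0$.

\section{Walls of resonators}\label{sec:opt}

This section proves Theorem~\ref{thm:opt}. We put $\gamma=\pi/\alpha$. Section~\ref{sub:P} builds Helmholtz solutions that are very small on $\Gamma_0$. Section~\ref{sub:wall} builds a wall for which they are almost exact modes, and Section~\ref{sub:low} shows that they can be excited.

\subsection{Solutions concentrated at a corner}\label{sub:P}

\begin{lem}\label{lem:P}
There is $c_1\in(0,1]$ such that, for every large $\omega$, there is a real $P\in C^1(\overline\Omega)$ with $\Delta P+\omega^2P=0$, $\|P\|=1$, and
\begin{equation}\label{P}
\|P\|^2_\Gamma+\omega^{-2}\|\partial_nP\|^2_\Gamma\le C\omega,\qquad|P|+|\nabla P|\le e^{-c_1\omega^\gamma}\ \text{ on }\Gamma_0.
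\end{equation}
\end{lem}

\begin{proof}
If $\alpha=\pi$, take the real or the imaginary part of $e^{-\omega x_1+i\sqrt2\omega x_2}$, whichever has the larger norm, and normalize it. The first bound is \eqref{layer} for $e^{-2\omega x_1}$. The second holds because $x_1\ge c$ on $\Gamma_0$, while $\int_\Omega e^{-2\omega x_1}\ge c\omega^{-d}$.

If $\alpha<\pi$, we use a series of Bergman's type \cite{Bergman}. Let $c_0=\cos(\alpha/2)$. In the sector $|\arg(1+\zeta)|<\alpha/2$, define
\[
f_0(\zeta)=e^{-(1+\zeta)^\gamma-\zeta},\qquad f_{k+1}(\zeta)=\int_0^\infty f_k(\zeta+t)\dd t,\qquad Q(\zeta)=\sum_{k\ge0}\frac{(c_0\bar\zeta/4)^k}{k!}f_k(\zeta).
\]
In this sector $\Re(1+\zeta)^{\gamma-1}>0$, so $|f_0(\zeta+t)|\le e^{-t}|f_0(\zeta)|$ for $t\ge0$. By induction $|f_k|\le|f_0|$. The functions $f_k$ are holomorphic with $f_{k+1}'=-f_k$, and $\Delta=4\partial\bar\partial$, so $\Delta Q+c_0Q=0$. For $|\arg\zeta|\le\alpha/2$ we have $\Re\zeta\ge c_0|\zeta|$ and $\Re(1+\zeta)^\gamma>0$, and
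\[
|Q|+|\nabla Q|\le C(1+|\zeta|)^\gamma e^{c_0|\zeta|/4}|f_0|\le C\exp\big(-\Re(1+\zeta)^\gamma-c_0|\zeta|/2\big).
\]

Let $P$ be the normalization of $\Re Q\big(c_0^{-1/2}\omega(x_1+ix_2)\big)$. Since $Q(0)=e^{-1}$ and $\Omega$ coincides with the wedge near $0$, the norm of this function is at least $c/\omega$. By \eqref{layer}, $\int_\Gamma e^{-c\omega|x_1+ix_2|}\le C/\omega$, which gives the first bound. The set $\overline{\Gamma_0}$ is compact in the open wedge, so $\Re(1+\zeta)^\gamma\ge c\omega^\gamma$ at the corresponding points $\zeta$. This gives the second bound.
\end{proof}

\subsection{Realization of the wall}\label{sub:wall}

Choose $\omega_1$ large and $\omega_{n+1}=\exp(\omega_n^\gamma)$, and let $P_n$ be given by Lemma~\ref{lem:P} for $\omega=\omega_n$. We take $y=1$ on $\Gamma_0$. On $\Gamma\setminus\Gamma_0$ we take a sum of lossless resonators in Foster's form \cite{Foster},
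\[
y(x,s)=\sum_j\frac{b_js}{s^2+\nu_j(x)^2},\qquad j=(m,\pm),\quad m\ge1,\quad b_j=\omega_m,
\]
where $\frac12\omega_m^2\le\nu_j^2\le\frac32\omega_m^2$. The series converges locally uniformly on $\Re s>0$. It defines a positive-real function, and $y(\cdot,1)$ is bounded. Let $y_n$ be the sum over $m\le n$.

\begin{lem}\label{lem:wall}
The measurable functions $\nu_j$ can be chosen so that the following holds for every $n$. With $P=P_n$ and $\omega=\omega_n$, for a.e.\ $x\in\Gamma\setminus\Gamma_0$ and all $s$ with $\sigma=\Re s>0$,
\[
|\partial_nP+sy_nP|^2\le C\,\frac{|s^2+\omega^2|^2}{|s|^2}\,\frac{\Re y}\sigma\,\big(\omega P^2+\omega^{-1}|\partial_nP|^2\big).
\]
\end{lem}

\begin{proof}
Suppose that $\nu_j$ has been chosen for $m<n$. For these indices put $\delta_j=b_j\omega^2P/(\nu_j^2-\omega^2)$, so that $|\delta_j|\le2b_j|P|$. Let $\vartheta=\partial_nP-\sum_{m<n}\delta_j$, and define
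\[
\delta_{n,+}=|\vartheta|+2\omega|P|,\qquad\delta_{n,-}=\vartheta-\delta_{n,+},\qquad\nu_{n,\pm}^2=\omega^2\Big(1+\frac{\omega P}{\delta_{n,\pm}}\Big).
\]
Since $|\delta_{n,\pm}|\ge2\omega|P|$, the numbers $\nu_{n,\pm}^2$ lie in the required interval. Where $\delta_{n,\pm}=0$ we have $P=0$, and we set $\nu_{n,\pm}=\omega$.

By construction $\sum_{m\le n}\delta_j=\partial_nP$, and $(\nu_j^2-\omega^2)\delta_j=b_j\omega^2P$ whenever $m\le n$. Hence
\[
\partial_nP+sy_nP=\sum_{m\le n}\Big(\delta_j+\frac{b_js^2P}{s^2+\nu_j^2}\Big)=(s^2+\omega^2)\sum_{m\le n}\frac{b_jP+\delta_j}{s^2+\nu_j^2}.
\]
The claim follows from the Cauchy--Schwarz inequality, because
\[
\Re y=\sigma\sum_j\frac{b_j(|s|^2+\nu_j^2)}{|s^2+\nu_j^2|^2},\qquad\sum_{m\le n}\frac{(b_jP+\delta_j)^2}{b_j}\le C\big(\omega P^2+\omega^{-1}|\partial_nP|^2\big).\qedhere
\]
\end{proof}

\subsection{The lower bound}\label{sub:low}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
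Let $n$ be large, and write $P=P_n$, $\ome\omega_n$, $\sigma=\exp(-c_1\omega^\gamma/2)$ and $T_n=1/\sigma$. Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$, and take
\[
F_n=(0,\eta(t)P),\qquad\eta(t)=\omega^{-1}\partial_t\big(\chi(t)\sin\omega t\big).
\]
Then $F_n\in\mathcal S$ and $\|F_n\|_{\mathcal S}\le C\omega=C'(\log T_n)^{1/\gamma}$. So it suffices to prove that $\mathcal P_{F_n}(T_n)\ge c$.

Let $s=\sigma+i\omega'$ with $|\omega'-\omega|\le\sigma$. Then $|s^2+\omega^2|\le5\omega\sigma$. Also $\frac14\le|\hat\eta(s)|\le1$, by the Riemann--Lebesgue lemma. By \eqref{energy},
\begin{equation}\label{low1}
\|\hat p\|^2+\frac1\sigma\int_\Gamma\Re y\,|\hat p|^2\le\frac{\|\hat p\|}\sigma,\qquad\|\hat p\|_\Gamma\le C\|\hat p\|_{H^1}\le\frac{C\omega}\sigma.
\end{equation}
Testing \eqref{weak} with $P$ and using Green's formula gives
\[
s\,\hat\eta(s)=(s^2+\omega^2)(\hat p,P)+\int_\Gamma(\partial_nP+syP)\,\hat p.
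\]

On $\Gamma_0$ we have $|\partial_nP+sP|\le C\omega\sigma^2$ by \eqref{P}. On $\Gamma\setminus\Gamma_0$ we have $|s(y-y_n)|\le C\omega^2/\omega_{n+1}\le C\omega^2\sigma^2$. By \eqref{P} and \eqref{low1}, these two contributions to the boundary integral are at most $C\omega^4\sigma$, which tends to $0$. What remains is estimated by Lemma~\ref{lem:wall}, \eqref{P} and \eqref{low1}:
\[
\frac\omega5\le C\,|s^2+\omega^2|\Big(\|\hat p\|^2+\frac1\sigma\int_\Gamma\Re y\,|\hat p|^2\Big)^{1/2}\le C\omega\big(\sigma\|\hat p\|\big)^{1/2}.
\]
Thus $\|\hat p(s)\|\ge c/\sigma$ on a frequency interval of length $2\sigma$. Plancherel's theorem gives
\[
\mathcal P_{F_n}(T_n)=\frac\sigma{2\pi}\int\|\hat p(\sigma+i\omega')\|^2\dd\omega'\ge c.\qedhere
\]
\end{proof}

\begin{rem}[Measurable patches]\label{rem:BW}
For $d\ge4$, the open set $\Gamma_0$ cannot be replaced by a set of positive measure. Bourgain and Wolff \cite{BW} constructed a nonconstant harmonic function $w$ on a half-space of dimension $d-1\ge3$, of class $C^1$ up to the boundary, that vanishes with its gradient on a boundary set of positive measure. Let the half-space be $\{x_1>0\}$, and let $\Omega\subset\{x_1>0\}$ be a smooth domain in $\R^d$ with a large flat face in $\{x_1=0\}$. For a fixed large $\omega$, the function $P=w(x_1,\dots,x_{d-1})\cos\omega x_d$ solves the Helmholtz equation. Its Cauchy data vanish on a set $E\subset\Gamma$ of positive measure. Take $y=1$ on $E$, and elsewhere the single pair of resonators that Lemma~\ref{lem:wall} associates with $P$. The two error terms in the proof above now vanish, so the argument applies to all small $\sigma$. It gives $\liminf_{T\to\infty}\mathcal P_F(T)>0$.
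\end{rem}

\section{Conclusions and perspectives}

The decay rate that an open absorbing patch guarantees for every passive wall depends only on the geometry. We have determined it for $C^{1,\mathrm{Dini}}$ domains and for convex polygons, under the conditions on the position of the patch stated after Theorem~\ref{thm:opt}. For the discontinuous IBCs proposed in \cite{MHM}, Theorem~\ref{thm:reg} gives decay of the acoustic energy at every time, on every Lipschitz domain.

Three questions are left unanswered. The first is the optimal exponent for polyhedra in dimension $d\ge3$. For a convex polyhedron, Theorem~\ref{thm:opt} bounds it in terms of a dihedral angle, but vertices may lower it further. The second concerns regular walls on polygons. The wall of Section~\ref{sec:opt} is not regular, and we do not claim that the exponent $\alpha/\pi$ in Theorem~\ref{thm:reg} is sharp. The third is whether a patch of positive measure suffices in dimensions two and three, which Remark~\ref{rem:BW} does not reach.

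\appendix
\section{Miscellaneous results}

\subsection{Boundary layers}

On a bounded Lipschitz domain, integration along the vertical lines of the charts gives, for every $r>0$,
\begin{equation}\label{layer}
\int_\Gamma|v|+\frac1r\int_{\Omega_r}|v|\le C\int_\Omega\big(|v|+|\nabla v|\big),\qquad v\in W^{1,1}(\Omega).
\end{equation}

\subsection{Positive-real functions}\label{app:pr}

Let $m$ be holomorphic with $\Re m\ge0$ on $\Re s>0$. We use two consequences of the Herglotz--Nevanlinna representation \cite{AG}. First, if $m(1)$ is real, then
\begin{equation}\label{harnack}
c(s)\,m(1)\le\Re m(s)\le|m(s)|\le C(s)\,m(1),
\end{equation}
with constants that are independent of $m$ and locally uniform in $s$. Second, if $|m(s)|\le A/\Re s$, then $m(s)=\int(s-i\lambda)^{-1}\dd\nu(\lambda)$ for a positive measure $\nu$ of mass at most $A$. In that case $m$ is the Laplace transform of $t\mapsto\int e^{i\lambda t}\dd\nu(\lambda)$.

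\subsection{Regularized distance}\label{app:rho}

Let $D$ be a bounded connected Lipschitz domain, locally of the form $\{x_d>g(x')\}$, where $\nabla g$ has the modulus of continuity $\theta$. Let $B\Subset D$ be a ball. We construct $\rho$ satisfying \eqref{rho} and comparable to the distance to $\partial D$, following Lieberman \cite{Lieb}.

In a chart, put $\Theta(x',t)=t+\int g(x'+\varepsilon tz)k(z)\dd z$, where $k\ge0$ is a mollifier. For small $\varepsilon$ we have $\frac12\le\partial_t\Theta\le\frac32$. For $j\ge2$, the derivatives of $\Theta$ of order $j$ are $t^{1-j}$ times integrals of $\nabla g$ against kernels of mean zero. They are therefore $O(\theta(t)t^{1-j})$. The equation $\Theta(x',\rho)=x_d$ thus defines a smooth function that is comparable to the distance and satisfies the upper bounds in \eqref{rho}.

The gradient of this function is a positive combination of nearby inward normals, with total weight bounded below. There is a smooth vector field $Z$ with $Z\cdot\nn\ge c$ a.e.\ on $\partial D$ \cite[Lem.~1.5.1.9]{Grisvard}. Hence $Z\cdot\nabla\rho\le-c$ near $\partial D$. These properties survive gluing by a partition of unity, since $\rho\to0$ at $\partial D$ and $\theta(r)\ge\theta(1)r$ on $(0,1]$.

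Finally, extend $\rho$ to a smooth positive Morse function on $D$. As in \cite{FI}, compose it with a compactly supported diffeomorphism of $D$ so that its finitely many critical points lie in $B$. Multiplication by a constant ensures $\rho\le1$.

\end{document}
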